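\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Sharp convergence rates for slow-fast SDEs]
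{Sharp strong and weak convergence rates for slow-fast stochastic differential equations with H\"older coefficients and stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rates in the averaging principle for fully coupled slow-fast equations driven by stable processes with indices $\alpha_1$ (slow) and $\alpha_2$ (fast) in $(1,2)$. The coefficients are $\theta$-H\"older in the slow variable and only uniformly continuous in the fast one, where the slow drift may grow with power $\kappa\le1$. For $\theta>1-\alpha_1/2$ the strong order is $\min\{1/2,\,1-\kappa/\alpha_2,\,2\theta/\alpha_1\}$. For bounded slow drift and every $\theta\in(0,1]$ the weak order is $\min\{1,\,2\theta/\alpha_1\}$. Examples show that both rates are optimal, including the logarithms in the critical cases. In particular, for $\alpha_1=\alpha_2=\alpha$, $\kappa=1$ and at least two slow variables, the strong order $1-1/\alpha$ is guaranteed exactly when $\theta>1-\alpha/2$ and $\theta\ge(\alpha-1)/2$.
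\end{abstract}

\maketitle

\section{Introduction}

When a stochastic system has two well separated time scales, its slow component is close to the solution of a closed equation, whose drift is averaged against the equilibrium of the fast motion. For diffusions this principle goes back to Khasminskii \cite{K}. The speed of convergence governs the error of multiscale numerical methods and the normalization in fluctuation theorems. With Wiener noise and smooth coefficients the strong and weak orders are $1/2$ and $1$, see e.g. \cite{L,B}. For coefficients that are $\theta$-H\"older in the slow variable, $\theta\le1$, R\"ockner, Sun and Xie \cite{RSX} obtained the order $\theta/2$ in both senses.

For $\alpha$-stable noise with $\alpha\in(1,2)$, Sun, Xie and Xie \cite{SXX} proved the strong order $1-1/\alpha$ and showed that it is optimal. Their coefficients have more than $\alpha$ derivatives in the slow variable and more than two in the fast one, and their fast drift is strictly dissipative. They also proved the weak order $1$, for bounded slow drift with more than $\alpha+1$ derivatives. Yin \cite{Y} and Yang and Yin \cite{YY} allowed two stability indices and H\"older exponents $\theta$ in the slow variable, keeping more than two derivatives in the fast one. For equal indices their orders are $\min\{1-1/\alpha,\theta/\alpha\}$ (strong) and $\theta/\alpha$ (weak). Su and Wang \cite{SW} obtained the order $1-1/\alpha$ for Lipschitz coefficients with a fast drift that is $C^2$ in the fast variable. These three papers also treat time-dependent coefficients, and \cite{YY,SW} treat multiplicative noise; we consider neither. Finally, Zhao, Liu and Wang \cite{ZLW} showed, for a model with power-law drifts, that the growth of the slow drift decides whether the fluctuations are Gaussian or stable.

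We study the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=b(X^\ep_t,Y^\ep_t)\,dt+dL^1_t, & X^\ep_0&=x\in\RR^{d_1},\\
dY^\ep_t&=\ep^{-1}f(X^\ep_t,Y^\ep_t)\,dt+\ep^{-1/\alpha_2}dL^2_t,\qquad & Y^\ep_0&=y\in\RR^{d_2},
\end{aligned}\right.
\end{equation}
where $\ep\in(0,1/2]$, and $L^1,L^2$ are independent L\'evy processes with $\EE e^{i\xi\cdot L^k_t}=e^{-t|\xi|^{\alpha_k}}$, $\alpha_k\in(1,2)$.

The results above leave open how much regularity the optimal orders really require, and what the rates are when there is less. We prove that the cost of $\theta$-H\"older dependence on the slow variable is $\ep^{2\theta/\alpha_1}$, and that this cannot be improved. For equal indices this is twice the exponent in \cite{Y,YY}. No differentiability in the fast variable is needed, and dissipativity is needed only at infinity. Thus the weak order is already $1$ for $\theta>\alpha_1/2$, and we find the exact set of $\theta$ for which the strong estimate of \cite{SXX} holds.

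Our starting point is the Poisson equation method of \cite{PV,B,RSX,SXX}. Mollifying the solution in the slow variable, as in \cite{RSX,Y}, leaves an error of size $\ep^{\theta/\alpha_1}$. Instead, we solve approximately a Poisson equation that contains the generator of the slow noise. The remainder is again of size $\ep^{\theta/\alpha_1}$, but it is almost antisymmetric under the exchange of the two endpoints of an increment of $L^1$. We show that the law of $(X^\ep_t,Y^\ep_t)$ is $\theta$-H\"older under shifts of the slow variable, uniformly in $\ep$. The expectation of the remainder is therefore of second order. The other tools are known ones: Levi's parametrix, freezing along the flow as in \cite{CMP}, a Harris-type coupling (compare \cite{W,LW}), and a Zvonkin transformation (see \cite{P}, and \cite{RSX} for its use in averaging). Our lower bounds use Weierstrass functions, as \cite{EMY} does for numerical schemes.

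Section 2 contains the results and the examples. Section 3 treats the frozen equation, the two-scale semigroup and the Poisson equation. The strong and weak rates are proved in Subsections 4.1 and 4.2. Estimates for stable kernels and a priori bounds are collected in the Appendix. The letters $C,c$ denote positive constants that do not depend on $\ep$ and may change between occurrences.

\section{Notations and Main results}

Put $\jb{y}=(1+|y|^2)^{1/2}$ and $\omega_\theta(r)=r^\theta\vee r$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_\infty$ for the supremum norm, $[\,\cdot\,]_\gamma$ for the $\gamma$-H\"older seminorm, and
\[
[g]=\sup_{y,y'}\frac{|g(y)-g(y')|}{1+|y-y'|}.
\]
A function is called \emph{regular} if it is smooth and its derivatives of each order $\ge1$ are bounded. The density of $L^1_t$ is $p_t$, the L\'evy measure of $L^k$ is $\nu_k$, and $*$ is convolution in the slow variable.

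\medskip
\noindent\textbf{Condition (H).} The functions $b,f$ are uniformly continuous, and there are $\theta,\kappa\in(0,1]$ and $K,\beta>0$ such that for all $x,x',y,y'$,
\begin{gather}
|b(x,y)-b(x',y)|+|f(x,y)-f(x',y)|\le K\omega_\theta(|x-x'|),\label{H1}\\
|b(x,y)-b(x,y')|\le K(1+|y-y'|^\kappa),\qquad |f(x,y)-f(x,y')|\le K(1+|y-y'|),\label{H2}\\
|f(x,0)|\le K,\qquad (f(x,y)-f(x,y'))\cdot(y-y')\le K-\beta|y-y'|^2.\label{H3}
\end{gather}

For $\kappa=1$, condition \eqref{H2} follows from uniform continuity. The assumptions of \cite{SXX} imply (H) with $\theta=\kappa=1$. The coefficients are continuous with linear growth, so \eqref{sys} has a weak solution by the usual tightness argument. Our results apply to every weak solution. By Subsection 3.1, the frozen equation
\begin{equation}\label{frozen}
dY_\tau=f(x,Y_\tau)\,d\tau+dL^2_\tau
\end{equation}
has a unique invariant measure $\mu^x$, and $\bar b(x)=\int b(x,y)\mu^x(dy)$ has modulus of continuity $C\omega_\theta$. The averaged equation is
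\begin{equation}\label{avg}
d\bar X_t=\bar b(\bar X_t)\,dt+dL^1_t,\qquad \bar X_0=x.
\end{equation}
Priola \cite{P} proved pathwise uniqueness for bounded $\theta$-H\"older drifts with $\theta>1-\alpha_1/2$. By localization, \eqref{avg} has a unique strong solution in this range. Define
\[
\sigma_\ep=\begin{cases}\ep^{1/2},&2\kappa<\alpha_2,\\ (\ep\log\frac1\ep)^{1/2},&2\kappa=\alpha_2,\\ \ep^{1-\kappa/\alpha_2},&2\kappa>\alpha_2,\end{cases}
\qquad\qquad
\rho_\ep=\begin{cases}\ep^{2\theta/\alpha_1},&2\theta<\alpha_1,\\ \ep\log\frac1\ep,&2\theta=\alpha_1,\\ \ep,&2\theta>\alpha_1.\end{cases}
\]
We shall use that
\begin{equation}\label{sig}
\sigma_\ep^2\asymp\ep\int_1^{\ep^{-1/\alpha_2}}r^{2\kappa-1-\alpha_2}dr,\qquad \ep^{1/2}+\ep^{1-\kappa/\alpha_2}\le C\sigma_\ep .
\end{equation}

\begin{theorem}[\textbf{Strong convergence}]\label{T1}
Assume (H) with $\theta>1-\alpha_1/2$. Then for every initial value $(x,y)$, $T>0$ and $p\in[1,\alpha_1\wedge\alpha_2)$,
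\[
\EE\Big(\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^p\Big)\le C(\sigma_\ep+\rho_\ep)^p.
\]
The constant depends only on $p,T,|x|,|y|,|b(0,0)|$, the indices, the dimensions and the constants in (H).
\end{theorem}

The next three examples show that neither term can be improved, and that the restriction on $\theta$ is needed for the order $1-1/\alpha_2$. In all of them the system starts at the origin and $\ep$ is small. We put $Z_\tau=\ep^{-1/\alpha_2}\int_0^{\ep\tau}e^{-(\tau-s/\ep)}dL^2_s$. This is a stable Ornstein--Uhlenbeck process whose law does not depend on $\ep$. The first coordinate of $L^1$ is denoted by $\ell$.

\begin{example}[The term $\sigma_\ep$]\label{E1}
Let $d_1=d_2=1$, $f=-y$ and $b=b(y)=y\jb{y}^{\kappa-1}$. The case $\kappa=1$ is the example of \cite{SXX}. We claim that $\EE|X^\ep_T-\bar X_T|\ge c\sigma_\ep$.

Here $\bar b=0$. The function $\varphi(y)=\int_0^\infty\EE b(e^{-\tau}y+Z_\tau)d\tau$ is regular, and the generator of $Z$ maps it to $-b$. Since $b'(y)\ge\kappa\jb{y}^{\kappa-1}$, we have $\varphi'(y)\ge c\jb{y}^{\kappa-1}$. By It\^o's formula,
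\[
X^\ep_T-\bar X_T=\ep\big(M_{T/\ep}+\varphi(0)-\varphi(Z_{T/\ep})\big),
\]
where $M$ is a martingale with jumps $\varphi(Z_\tau)-\varphi(Z_{\tau-})$. Hence $[M]_{T/\ep}\ge cW$, where
\[
W=\sum_{\tau\le T/\ep}|\Delta Z_\tau|^{2\kappa}\,1_{\{|Z_{\tau-}|\le1,\ 1\le|\Delta Z_\tau|\le\ep^{-1/\alpha_2}\}}.
\]
From \eqref{sig} and $\inf_\tau\PP(|Z_\tau|\le1)>0$ we get $\EE W\ge c(\sigma_\ep/\ep)^2$. Dropping the condition on $Z_{\tau-}$ leaves a compound Poisson variable, and \eqref{sig} gives $\EE W^2\le C(\sigma_\ep/\ep)^4$. The Paley--Zygmund and Burkholder inequalities now yield $\|X^\ep_T-\bar X_T\|_p\ge c\sigma_\ep$ for $1<p<\alpha_1\wedge\alpha_2$. Theorem \ref{T1} gives the matching upper bound for a larger $p$, so H\"older's inequality extends the lower bound to $p=1$.
\end{example}

\begin{example}[The term $\rho_\ep$]\label{E2}
Let $d_1=2$, $d_2=1$, $\theta\le\alpha_1/2$, and
\begin{equation}\label{weier}
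g(u)=c_\theta\sum_{j\ge0}2^{-j\theta}\cos(2^ju),\qquad c_\theta=1-2^{-\theta}.
\end{equation}
This function is $\theta$-H\"older and $|g|\le1$. Take
\[
f(x,y)=g(x_1)-y,\qquad b(x,y)=\big(0,\ \cos(y-g(x_1))-e^{-1/\alpha_2}\big).
\]
As $b$ is bounded, (H) holds for every $\kappa$. We claim that $|\EE X^\ep_T-\EE\bar X_T|\ge c\rho_\ep$.

Since $\EE\cos Z_\tau=\exp\{-(1-e^{-\alpha_2\tau})/\alpha_2\}$, we have $\bar b=0$. Moreover $Y^\ep_t-g(\ell_t)=Z_{t/\ep}+D_t$, where
\[
D_t=\int_0^{t/\ep}e^{-\tau}g(\ell_{t-\ep\tau})d\tau-g(\ell_t)
\]
is independent of the symmetric variable $Z_{t/\ep}$, and $|D_t|\le2$. So the second coordinate of $\EE\bar X_T-\EE X^\ep_T$ equals
\begin{equation}\label{bias}
\int_0^T\big(e^{-1/\alpha_2}-\EE\cos Z_{t/\ep}\,\EE\cos D_t\big)dt\ \ge\ c\int_0^T\EE D_t^2\,dt-C\ep.
\end{equation}
Let $t\in[T/2,T]$. Up to an error $Ce^{-T/(4\ep)}$, the variable $D_t$ is a function of $\ell_{t-T/4}$ modulo $2\pi$ and of the later increments of $\ell$. The law of the former dominates a fixed multiple of the uniform law. Reversing time, we get $\EE D_t^2\ge c\,\EE D_*^2-Ce^{-T/(4\ep)}$, where
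\[
D_*=\int_0^\infty e^{-\tau}\big(g(\vartheta+\ell_{\ep\tau})-g(\vartheta)\big)d\tau
\]
and $\vartheta$ is uniform on $[0,2\pi]$ and independent of $\ell$. The variable $W_j=\int_0^\infty e^{-\tau}e^{i2^j\ell_{\ep\tau}}d\tau$ satisfies $\EE W_j=\EE|W_j|^2=(1+\ep2^{j\alpha_1})^{-1}$. By Parseval's identity,
\[
\EE D_*^2=\frac{c_\theta^2}2\sum_{j\ge0}2^{-2j\theta}\,\EE|W_j-1|^2=\frac{c_\theta^2}2\sum_{j\ge0}2^{-2j\theta}\frac{\ep2^{j\alpha_1}}{1+\ep2^{j\alpha_1}}\ge c\rho_\ep.
\]
Since $\rho_\ep/\ep\to\infty$, the claim follows. For $\theta>\alpha_1/2$ take $g=0$ instead. The left side of \eqref{bias} then has modulus at least $c\ep=c\rho_\ep$.
\end{example}

\begin{example}[The threshold $1-\alpha_1/2$]\label{E3}
Let $d_1=2$, $d_2=1$, $\kappa=1$ and $\theta\le1-\alpha_1/2$. With $g$ from \eqref{weier}, take $f=-y$ and $b=(y,g(x_1))$. Then $\bar b=(0,g(x_1))$, and \eqref{avg} is solved by direct integration. We claim that
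\begin{equation}\label{thr}
\EE\sup_{t\le T}|X^\ep_t-\bar X_t|\ge\begin{cases}c\,\sigma_\ep^{\theta+\alpha_1/2},&\theta<1-\alpha_1/2,\\ c\,\sigma_\ep(\log\frac1\ep)^{1/2},&\theta=1-\alpha_1/2.\end{cases}
\end{equation}
The first coordinates of $\bar X$ and $X^\ep$ are $\ell$ and $\ell+J$, where $J_t=\sigma_\ep\ep^{-1}\int_0^te^{-(t-s)/\ep}L^2_s\,ds$. The increment over $[T/2,T]$ of the second coordinate of $X^\ep-\bar X$ is
\[
D=c_\theta\operatorname{Re}\sum_{j\ge0}2^{-j\theta}e^{i2^j\ell_{T/2}}I(2^j),\qquad I(\xi)=\int_{T/2}^Te^{i\xi(\ell_t-\ell_{T/2})}(e^{i\xi J_t}-1)\,dt.
\]
Lacunary series satisfy $\int_0^{2\pi}|\operatorname{Re}\sum_ja_je^{i2^ju}|du\ge c(\sum_j|a_j|^2)^{1/2}$, see \cite[Chapter V, \S8]{Z}. The variable $\ell_{T/2}$ is independent of $I$, and its law modulo $2\pi$ dominates a multiple of the uniform law. By Jensen's inequality,
\begin{equation}\label{lac}
\EE|D|\ge c\Big(\sum_j2^{-2j\theta}\big(\EE|I(2^j)|\big)^2\Big)^{1/2}.
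\end{equation}
Put $\hat I=I(\xi)/(\sigma_\ep\xi^{1-\alpha_1/2})$ and $\varphi_t=(e^{i\xi J_t}-1)/(\xi\sigma_\ep)$, and let $\EE'$ be the conditional expectation given $L^2$. Let $\xi\to\infty$ and $\xi\sigma_\ep\to0$. Then $|\varphi_t|\le\sup_{s\le T}|L^2_s|$ and $\varphi_t\to iL^2_{t-}$, so almost surely
\[
\EE'|\hat I|^2=\xi^{\alpha_1}\iint_{[T/2,T]^2}e^{-\xi^{\alpha_1}|t-t'|}\varphi_t\overline{\varphi_{t'}}\,dt\,dt'\longrightarrow2\int_{T/2}^T|L^2_t|^2dt>0.
\]
In the fourth moment, order the times as $t_1<t_2<t_3<t_4$. The characteristic function that appears is at most $\exp\{-\xi^{\alpha_1}(t_2-t_1+t_4-t_3)\}$. Hence $\EE'|\hat I|^4\le C\sup_{s\le T}|L^2_s|^4$. The inequality $\EE'|\hat I|\ge(\EE'|\hat I|^2)^{3/2}(\EE'|\hat I|^4)^{-1/2}$ and Fatou's lemma give $\liminf\EE|\hat I|>0$. So there is $N$ such that $\EE|I(\xi)|\ge c\sigma_\ep\xi^{1-\alpha_1/2}$ whenever $N\le\xi\le(N\sigma_\ep)^{-1}$. Inserting this in \eqref{lac} proves \eqref{thr}.
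\end{example}

The examples extend to higher dimensions by adding coordinates with slow drift $0$ and fast drift $-y_i$. Together with Theorem \ref{T1} they give the following characterization.

\begin{corollary}\label{C1}
Let $d_1\ge2$, $\kappa=1$, $\theta\in(0,1]$ and $p\in[1,\alpha_1\wedge\alpha_2)$. The estimate
\[
\EE\Big(\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^p\Big)\le C\ep^{p(1-1/\alpha_2)}
\]
holds for all systems satisfying (H) if and only if $\theta>1-\alpha_1/2$ and $2\theta/\alpha_1\ge1-1/\alpha_2$.
\end{corollary}

The weak rate needs no restriction on $\theta$, and it holds in the $1$-Wasserstein distance.

\begin{theorem}[\textbf{Weak convergence}]\label{T2}
Assume (H) with any $\theta\in(0,1]$, and let $b$ be bounded. Let $\bar X$ be a weak solution of \eqref{avg}. Then for every initial value $(x,y)$, $T>0$ and Lipschitz function $\phi$,
\[
\sup_{t\in[0,T]}\big|\EE\phi(X^\ep_t)-\EE\phi(\bar X_t)\big|\le C[\phi]_1\,\rho_\ep.
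\]
\end{theorem}

\begin{remark}
By Example \ref{E2}, this rate is optimal for every $\theta$ when $d_1\ge2$, even for linear $\phi$. The boundedness of $b$, also assumed in \cite{SXX}, cannot be dropped. Indeed, in Example \ref{E1} with $\kappa=1$,
\[
\EE\cos X^\ep_T=\exp\Big\{-T-\ep^{\alpha_2-1}\int_0^T(1-e^{-s/\ep})^{\alpha_2}ds\Big\},
\]
so the weak error is of order $\ep^{\alpha_2-1}$. We do not determine the strong rate for $\theta\le1-\alpha_1/2$. To our knowledge, even pathwise uniqueness for \eqref{avg} is open in general below this threshold; see \cite{HR} for related counterexamples with Gaussian noise.
\end{remark}

\section{Non-local Poisson equation}

In this section, apart from Remark \ref{Rapp}, $b$ and $f$ are regular and satisfy (H). The constants do not depend on the bounds for their derivatives. From now on $T\ge1$, and
\[
\sA=-(-\Delta_x)^{\alpha_1/2},\qquad \sL_2=-(-\Delta_y)^{\alpha_2/2}+f(x,y)\cdot\nabla_y,\qquad k(\tau)=\tau^{-1/\alpha_2}e^{-c\tau}.
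\]
The constant $c$ in $k$ may decrease from line to line.

\subsection{The frozen equation}

Let $P^x_\tau$ be the semigroup of \eqref{frozen}. By \eqref{H3}, the difference $D$ of two solutions satisfies
\begin{equation}\label{sync}
|D_\tau|^2\le e^{-2\beta(\tau-s)}|D_s|^2+(1-e^{-2\beta(\tau-s)})K/\beta
\end{equation}
as long as their noises have the same increments on $[s,\tau]$.

\begin{lemma}\label{Lerg}
The semigroup $P^x_\tau$ has a unique invariant measure $\mu^x$, with $\int|y|\mu^x(dy)\le C$. For regular $g$,
\[
\|\nabla P^x_\tau g\|_\infty\le Ck(\tau)[g],\qquad [P^x_\tau g]\le Ce^{-c\tau}[g],\qquad |P^x_\tau g(y)-\mu^x(g)|\le Ce^{-c\tau}[g]\jb{y}.
\]
\end{lemma}

\begin{proof}
We omit $x$. Let $r_0=1+2\sqrt{K/\beta}$ and $\osc(g)=\sup_{|y-y'|\le r_0}|g(y)-g(y')|$. This seminorm is equivalent to $[g]$, and $\osc(P_\tau g)\le\osc(g)$ by \eqref{sync}. Using \eqref{sync} again, choose $\tau_1\ge1$ such that $|D_0|\le5r_0$ implies $|D_{\tau_1}|\le r_0$. By Lemma \ref{Lgrad}(i), there is $r_1>0$ such that
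\begin{equation}\label{two}
|P_{\tau_1}g(y)-P_{\tau_1}g(y')|\le\begin{cases}\osc(g),&|y-y'|\le5r_0,\\ \osc(g)/2,&|y-y'|\le r_1.\end{cases}
\end{equation}

Let $|y-y'|\le r_0$. On the ball of radius $2r_0$, $\nu_2$ dominates a multiple of Lebesgue measure. So $L^2$ is the sum of a compound Poisson process with jumps uniform on this ball and an independent L\'evy process. Build a second noise by replacing the first such jump $\zeta$ by $\zeta'$, which is also uniform and satisfies $\PP(\zeta'=\zeta+y-y')\ge2^{-d_2}$. Start the two solutions at $y$ and $y'$. By \eqref{sync}, $|D_\tau|\le5r_0$ for all $\tau$. Let $\tau_0=r_1/(K(1+5r_0))$. With probability at least some $q_0>0$, the first jump occurs before $\tau_0$ and $\zeta'=\zeta+y-y'$. On this event $D_{\tau_0}$ is the integral of the difference of the drifts, so $|D_{\tau_0}|\le r_1$ by \eqref{H2}. With \eqref{two}, this gives
\[
\osc(P_{\tau_0+\tau_1}g)\le(1-q_0/2)\osc(g).
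\]
Iteration proves the second estimate. The first follows from it and from Lemma \ref{Lgrad}(i), applied on the last unit of time. The moment bound in Lemma \ref{Lmom} and the Krylov--Bogoliubov argument give an invariant measure with bounded first moment. The second estimate implies the third, and hence uniqueness.
\end{proof}

For a function $F(x,y)$ we write $F_\tau(x,y)=P^x_\tau[F(x,\cdot)](y)$. If $F$ is regular, so is $F_\tau$, locally uniformly in $\tau$. Put $h=b-\bar b$ and $H_\tau=h_\tau=b_\tau-\bar b$.

\begin{lemma}\label{LH}
For all $\tau>0$ and $x,x',y,z$,
\begin{gather}
|H_\tau(x,y)|\le Ce^{-c\tau}\jb{y}^\kappa,\qquad |H_\tau(x,y+z)-H_\tau(x,y)|\le Ck(\tau)(|z|\wedge|z|^\kappa),\label{Hy}\\
|\bar b(x)-\bar b(x')|+|H_\tau(x,y)-H_\tau(x',y)|\le C\omega_\theta(|x-x'|),\label{Hx}\\
|\nabla_yH_\tau(x,y)-\nabla_yH_\tau(x',y)|\le Ck(\tau)\,\omega_\theta(|x-x'|).\label{Hxy}
\end{gather}
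\end{lemma}

\begin{proof}
By \eqref{H2}, \eqref{sync} and Lemma \ref{Lerg},
\[
|H_\tau(x,y+z)-H_\tau(x,y)|\le C\min\big\{1+e^{-\kappa\beta\tau}|z|^\kappa,\ e^{-c\tau}(1+|z|)\big\}\le Ce^{-c\tau}(1+|z|)^\kappa.
\]
Since $\mu^x(H_\tau(x,\cdot))=0$, this and the gradient bound of Lemma \ref{Lerg} give \eqref{Hy}. Duhamel's formula reads
\begin{align*}
b_\tau(x,\cdot)-b_\tau(x',\cdot)={}&P^x_\tau\big[b(x,\cdot)-b(x',\cdot)\big]\\
&+\int_0^\tau P^x_{\tau-s}\big[(f(x,\cdot)-f(x',\cdot))\cdot\nabla_yb_s(x',\cdot)\big]ds.
\end{align*}
The two brackets are bounded by $C\omega_\theta(|x-x'|)$ and $Ck(s)\omega_\theta(|x-x'|)$. Taking the supremum norm, and letting $\tau\to\infty$ for $\bar b$, gives \eqref{Hx}. Taking the gradient and using $\int_0^\tau k(\tau-s)k(s)ds\le Ck(\tau)$ gives \eqref{Hxy}.
\end{proof}

\begin{remark}\label{Rapp}
For general $b,f$ satisfying (H), let $b^n,f^n$ be mollifications. They are regular, satisfy (H) with $3K$ in place of $K$, and converge uniformly. Let $Y$ be any weak solution of \eqref{frozen} starting at $y$, and let $g$ be regular. It\^o's formula for $P^{n,x}_{\tau-s}g(Y_s)$ and Lemma \ref{Lerg} give
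\[
|\EE g(Y_\tau)-P^{n,x}_\tau g(y)|\le C[g]\,\|f-f^n\|_\infty,
\]
uniformly in $\tau,x,y$. So the law of $Y_\tau$ is unique and defines a Feller semigroup. The measures $\mu^{n,x}$ converge in the $1$-Wasserstein distance, uniformly in $x$, to its unique invariant measure $\mu^x$. Consequently $\overline{b^n}\to\bar b$ uniformly, and $\bar b$ satisfies \eqref{Hx}.
\end{remark}

\subsection{The two-scale semigroup}

For $G$ with values in $\RR^{d_2}$, define
\[
\cK_tG(x,y)=\int p_t(z)\big(f(x,y)-f(x-z,y)\big)\cdot G(x-z,y)\,dz.
\]
By \eqref{H1} and \eqref{ker}, $\|\cK_tG\|_\infty\le Ct^{\theta/\alpha_1}\|G\|_\infty$ for $t\le T$. Since $\partial_tp_t=\sA p_t$ and $\partial_\tau F_\tau=\sL_2F_\tau$, we have
\begin{equation}\label{id}
(\ep\sA+\sL_2-\partial_\tau)(p_{\ep\tau}*F_\tau)=\cK_{\ep\tau}\nabla_yF_\tau .
\end{equation}
In this subsection $a=0$, or $b$ is bounded and $a=b$. Let $\cP_t$ be the semigroup of \eqref{sys} with slow drift $a$. Its generator is $\sA+a\cdot\nabla_x+\ep^{-1}\sL_2$.

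\begin{lemma}\label{Lsemi}
Let $F$ be regular with $\|F\|_\infty\le1$. For $t\in(0,T]$, $\eta\in\{1/2,1\}$ and $z\in\RR^{d_1}$,
\begin{gather}
\|\nabla_x\cP_tF\|_\infty\le Ct^{-1/\alpha_1},\qquad\int_0^T\sup_x\,[\cP_sF(x,\cdot)]_\eta\,ds\le C\ep,\label{grad}\\
\big\|\cP_t\big(F(\cdot+z,\cdot)-F\big)\big\|_\infty\le C\big(1\wedge|z|t^{-1/\alpha_1}\big)^\theta.\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
Put $\cS_tF=p_t*F_{t/\ep}$ and $\cE_tF=a\cdot\nabla_x\cS_tF+\ep^{-1}\cK_t\nabla_yF_{t/\ep}$. Both operators preserve bounded regular functions. By \eqref{id} and It\^o's formula,
\begin{equation}\label{duh}
\cP_tF=\cS_tF+\int_0^t\cP_{t-s}\cE_sF\,ds.
\end{equation}
By \eqref{ker} and Lemma \ref{Lerg},
\begin{equation}\label{Sb}
\|\nabla_x\cS_tF\|_\infty\le Ct^{-1/\alpha_1},\qquad\sup_x\,[\cS_tF(x,\cdot)]_\eta\le Ck(t/\ep)^\eta.
\end{equation}
Since $\ep^{-1}k(s/\ep)\le C/s$, we also have
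\[
\|\cE_sF\|_\infty\le Cs^{-1/\alpha_1}+C\ep^{-1}k(s/\ep)s^{\theta/\alpha_1}\le Cs^{\lambda-1},\qquad\lambda=\tfrac\theta{\alpha_1}\wedge\big(1-\tfrac1{\alpha_1}\big).
\]
Iterate \eqref{duh}. The $n$-fold time convolution of $\cE$ has norm at most $C^ns^{n\lambda-1}/\Gamma(n\lambda)$, and $\cP_t$ is a contraction. Therefore
\[
\cP_tF=\cS_tF+\int_0^t\cS_{t-s}\tilde F^s\,ds\qquad\text{with}\quad\|\tilde F^s\|_\infty\le Cs^{\lambda-1}.
\]
Now \eqref{grad} follows from \eqref{Sb}.

For \eqref{shift} we may assume $|z|\le1$. Let $u_t=\cP_tF$, and let $(X,Y)$ be the process of $\cP$ started at $(x,y)$. It\^o's formula for $u_{t-s}(X_s+z,Y_s)$, with \eqref{H1} and \eqref{grad}, gives
\[
|\EE F(X_t+z,Y_t)-u_t(x+z,y)|\le K|z|^\theta\int_0^t\big(\|\nabla_xu_s\|_\infty+\ep^{-1}\|\nabla_yu_s\|_\infty\big)ds\le C|z|^\theta.
\]
Finally $|u_t(x+z,y)-u_t(x,y)|\le C(1\wedge|z|t^{-1/\alpha_1})$.
\end{proof}

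The following cancellation is what doubles the exponent.

\begin{lemma}\label{Lcanc}
Let $\psi(x)$ and $G(x,y)$ be regular, bounded by $1$, and $\theta$-H\"older in $x$ with constant $A\ge1$. Then for $s,t\in(0,T]$,
\[
\|\cP_t(\psi\,\cK_sG)\|_\infty\le C(1+s/\ep)\,\rho_\ep\,\big(A+t^{-\theta/\alpha_1}\big).
\]
\end{lemma}

\begin{proof}
Let $F^z(x,y)=\psi(x)(f(x,y)-f(x-z,y))\cdot G(x-z,y)$. As $p_s$ is even,
\[
\psi\,\cK_sG=\frac12\int p_s(z)(F^z+F^{-z})\,dz.
\]
We have
\[
F^z(x,y)+F^{-z}(x-z,y)=\big(f(x,y)-f(x-z,y)\big)\cdot\big(\psi(x)G(x-z,y)-\psi(x-z)G(x,y)\big),
\]
which is bounded by $CA\,\omega_\theta(|z|)(1\wedge|z|^\theta)$. Since $\|F^{-z}\|_\infty\le K\omega_\theta(|z|)$, \eqref{shift} gives
\[
\big\|\cP_t\big(F^{-z}(\cdot-z,\cdot)-F^{-z}\big)\big\|_\infty\le Ct^{-\theta/\alpha_1}\omega_\theta(|z|)(1\wedge|z|^\theta).
\]
Add these bounds, integrate against $p_s$, and use \eqref{ker2}.
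\end{proof}

\subsection{Poisson equation}

Let $\psi(x)$ be regular with $\|\psi\|_\infty+[\psi]_\theta\le C$, and let $\cP_t$ be the semigroup with $a=0$. Define
\[
\Phi=\int_0^{1/\ep}p_{\ep\tau}*H_\tau\,d\tau,\qquad R=\int_0^{1/\ep}\cK_{\ep\tau}\nabla_yH_\tau\,d\tau,\qquad v=\int_0^1\cP_t(\psi R)\,dt.
\]

\begin{proposition}\label{PP}
Let $1-\alpha_1/2<\theta\le1/2$. The functions $\Phi$ and $v$ are $C^2$ with bounded first and second derivatives, and
\begin{equation}\label{PE}
-(\ep\sA+\sL_2)\Phi=h-R-p_1*H_{1/\ep},\qquad-(\sA+\ep^{-1}\sL_2)v=\psi R-\cP_1(\psi R).
\end{equation}
We have $\|R\|_\infty\le C\ep^{\theta/\alpha_1}$ and, for every sufficiently small $\lambda>0$,
\begin{gather}
|\Phi(x,y)|\le C\jb{y}^\kappa,\qquad|\Phi(x,y+z)-\Phi(x,y)|\le C(|z|\wedge|z|^\kappa),\label{P1}\\
|\nabla_x\Phi(x,y)|\le C_\lambda\ep^{-1/2}\jb{y}^\lambda,\qquad\int|\Phi(x+z,y)-\Phi(x,y)|^2\nu_1(dz)\le C\ep^{-1}\jb{y},\label{P2}\\
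\|\cP_1(\psi R)\|_\infty+\|v\|_\infty+\|\nabla_xv\|_\infty\le C(\rho_\ep+\ep^{1/2}),\label{P3}\\
|v(x,y+z)-v(x,y)|\le C\ep(|z|\wedge|z|^{1/2}).\label{P4}
\end{gather}
\end{proposition}

\begin{proof}
The functions $b_\tau$, $R$ and $v$ are regular. Regular coefficients satisfy (H) with $\theta=1$ and some $K$, so $\bar b$ is Lipschitz by \eqref{Hx}. As $\|\nabla^2p_t*\bar b\|_\infty\le Ct^{-1/\alpha_1}[\bar b]_1$ is integrable in $t$, $\Phi$ has the stated smoothness. The first equation in \eqref{PE} follows by integrating \eqref{id}, and the second is the backward equation for $\cP_t$. The bound for $R$ and \eqref{P1} follow from \eqref{Hy}.

Interpolating between \eqref{Hy} and \eqref{Hx}, we get for $\lambda\in(0,1)$
\[
|H_\tau(x+z,y)-H_\tau(x,y)|\le C\omega_\theta(|z|)^{1-\lambda}e^{-c\lambda\tau}\jb{y}^\lambda.
\]
By \eqref{ker}, $|\nabla_x\Phi|\le C_\lambda\ep^{(\theta(1-\lambda)-1)/\alpha_1}\jb{y}^\lambda$. This is the first bound in \eqref{P2} as soon as $\theta(1-\lambda)\ge1-\alpha_1/2$. It also controls the part $|z|\le1$ of the integral in \eqref{P2}. For $|z|>1$, the choice $\lambda=1/2$ gives $|\Phi(x+z,y)-\Phi(x,y)|^2\le C|z|\jb{y}$, which is $\nu_1$-integrable there.

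By \eqref{Hy} and \eqref{Hxy}, Lemma \ref{Lcanc} applies to $\nabla_yH_\tau/(Ck(\tau))$. Since $\rho_\ep=\ep^{2\theta/\alpha_1}$ here, we get for $t\le1$
\[
\|\cP_t(\psi R)\|_\infty\le C\min\big\{\ep^{\theta/\alpha_1},\ \ep^{2\theta/\alpha_1}t^{-\theta/\alpha_1}\big\}.
\]
This bounds the first two terms of \eqref{P3}. Let $\eta=\theta\wedge(\alpha_1/2-\theta)\in(0,\theta]$. By \eqref{grad},
\[
\|\nabla_x\cP_t(\psi R)\|_\infty\le Ct^{-1/\alpha_1}\|\cP_{t/2}(\psi R)\|_\infty\le C\ep^{(\theta+\eta)/\alpha_1}t^{-(1+\eta)/\alpha_1}.
\]
The assumption $\theta>1-\alpha_1/2$ gives $1+\eta<\alpha_1$, so this is integrable in $t$. As $\theta+\eta=2\theta\wedge(\alpha_1/2)$, \eqref{P3} follows. Finally, \eqref{P4} follows from the second bound in \eqref{grad}.
\end{proof}

\section{Proof of main results}

In this section $b,f$ satisfy only (H), and we write $(X,Y)$ for $(X^\ep,Y^\ep)$.

\subsection{The Proof of Theorem \ref{T1}}

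Replacing $\theta$ by $\theta\wedge\frac12$ preserves \eqref{H1} and the inequality $\theta>1-\alpha_1/2$. It changes $\sigma_\ep+\rho_\ep$ by a bounded factor only, because $\rho_\ep\le C\ep^{1/2}$ for $\theta\ge1/2$. So we assume $\theta\le1/2$. Fix $\gamma$ with $\alpha_1/2<\gamma<1\wedge(\alpha_1-1+\theta)$.

\begin{proposition}\label{Pfl}
If $\psi$ is regular and $\|\psi\|_\infty+[\psi]_\gamma\le1$, then
\[
\Big\|\sup_{t\le T}\Big|\int_0^t\psi(X_s)h(X_s,Y_s)\,ds\Big|\,\Big\|_p\le C(\sigma_\ep+\rho_\ep).
\]
\end{proposition}

\begin{proof}
We write the proof for regular $b,f$. In general, build $h,\Phi,R,v$ from $b^n,f^n$ and apply It\^o's formula along the given solution $(X,Y)$. By \eqref{P1}--\eqref{P4}, the additional terms are at most $C_\ep(\|b-b^n\|_\infty+\|f-f^n\|_\infty)\int_0^T\jb{Y_s}ds$, with $C_\ep$ independent of $n$. They vanish as $n\to\infty$, and Remark \ref{Rapp} gives the convergence of $h$.

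\emph{Step 1: the remainder $R$.} By It\^o's formula and \eqref{PE},
\[
\int_0^t(\psi R)(X_s,Y_s)ds=v(x,y)-v(X_t,Y_t)+\int_0^t\big(\cP_1(\psi R)+b\cdot\nabla_xv\big)(X_s,Y_s)ds+N_t,
\]
where $N$ is a martingale. The jumps of $Y$ have intensity $\ep^{-1}\nu_2$. By \eqref{P3} and \eqref{P4}, the predictable bracket of $N$ at time $T$ is at most
\[
C(\rho_\ep+\ep^{1/2})^2\int(1\wedge|z|^2)\nu_1(dz)+C\ep\int(|z|^2\wedge|z|)\nu_2(dz).
\]
Doob's inequality, \eqref{P3} and Lemma \ref{Lmom}(i) give
\begin{equation}\label{st1}
\Big\|\sup_{t\le T}\Big|\int_0^t(\psi R)(X_s,Y_s)ds\Big|\,\Big\|_p\le C(\rho_\ep+\ep^{1/2}).
\end{equation}

\emph{Step 2: the term $h-R$.} Put $\Theta_t=\ep\Phi(X_t,Y_t)$ and $R'=p_1*H_{1/\ep}+\ep\,b\cdot\nabla_x\Phi$. By \eqref{PE},
\[
(h-R)(X_t,Y_t)\,dt=-d\Theta_t+R'(X_t,Y_t)\,dt+dM^1_t+dM^2_t,
\]
where $M^k$ is the compensated sum of the jumps of $\Theta$ caused by $L^k$. Applying It\^o's formula directly to $\psi\Phi$ would produce a term quadratic in $Y$, so we freeze $\psi$ in time. We use $t_j,\xi_j,U,V,\Xi,X^*$ from Lemma \ref{Lmom}. Let $\Lambda_t=\psi(X_{t_j})$ for $t\in(t_j,t_{j+1}]$. Then
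\begin{align*}
\int_0^t\psi(X_s)(h-R)\,ds={}&\int_0^t\Lambda_sR'\,ds+\int_0^t\Lambda_s\,d(M^1_s+M^2_s)\\
&+\int_0^t(\psi(X_s)-\Lambda_s)(h-R)\,ds-\int_0^t\Lambda_s\,d\Theta_s .
\end{align*}
We estimate the supremum over $t\le T$ of each term in $L^p$.

By \eqref{Hy} and \eqref{P2}, $|R'|\le C\ep^{1/2}(\jb{x}+\jb{y})^{1+\lambda}$. Taking $p(1+\lambda)<\alpha_1\wedge\alpha_2$, the first term contributes $C\ep^{1/2}$. By \eqref{P2}, the predictable bracket of $M^1$ is at most $C\ep\int_0^T\jb{Y_s}ds$, so $M^1$ contributes $C\ep^{1/2}$. By \eqref{P1}, Lemma \ref{Lmom}(iii) and the Burkholder--Davis--Gundy inequality, $M^2$ contributes $C\sigma_\ep$.

Let $D_j=\sup_{t\in[t_j,t_{j+1}]}|\psi(X_t)-\psi(X_{t_j})|$. On $[t_j,t_{j+1}]$ we have $|h-R|\le C\xi_j$ and $|\Theta|\le C\ep\xi_j$. Summing by parts in the last term, we see that the last two terms are bounded by
\[
C(V+W),\qquad W=\ep\sum_{j<n}D_j\xi_j.
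\]

\emph{Step 3: the bound for $W$.} Let $\Gamma_j=\sup_{t\in[t_j,t_{j+1}]}|L^1_t-L^1_{t_j}|$. On this interval $|X_t-X_{t_j}|\le\Gamma_j+C\ep(X^*+\xi_j)$. Since $\gamma>1/2$,
\[
D_j\le2,\qquad D_j\le C\big((1\wedge\Gamma_j^\gamma)+(\ep X^*)^{1/2}+(\ep\xi_j)^{1/2}\big).
\]
On $\{\Xi>1\}$ we have $W\le2U\le C\Xi$. On $\{\Xi\le1\}$ we have $U\le C$, and the Cauchy--Schwarz inequality gives
\[
W\le C\Big(\sum_{j<n}1\wedge\Gamma_j^{2\gamma}\Big)^{1/2}V+C(\ep X^*)^{1/2}+CV.
\]
The variables $1\wedge\Gamma_j^{2\gamma}$ are independent. By \eqref{tail} and $2\gamma>\alpha_1$, each has mean at most $C\ep$. So their sum has an exponential moment bounded uniformly in $\ep$. H\"older's inequality and Lemma \ref{Lmom}, with a slightly larger $p$, give $\|W\|_p\le C\sigma_\ep$. Together with \eqref{st1} and Step 2, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\tilde b$ be a mollification of $\bar b$, and let $Q_t$ be the semigroup generated by $\sA+\tilde b\cdot\nabla$. Put
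\[
w(x)=x+\int_0^{t_*}Q_s\tilde b(x)\,ds,\qquad\text{so that}\qquad(\sA+\tilde b\cdot\nabla)w=Q_{t_*}\tilde b.
\]
By Lemma \ref{Lgrad}(ii) with $\eta=\theta$, we can fix $t_*>0$ such that, uniformly in the mollification,
\[
\|\nabla w-I\|_\infty\le1/2,\qquad[\nabla w]_\gamma+\|\nabla Q_{t_*}\tilde b\|_\infty\le C.
\]
Let $D=X-\bar X$. It\^o's formula for $w(X_t)-w(\bar X_t)$ gives
\[
\tfrac12|D_t|\le C\int_0^t|D_s|ds+\Big|\int_0^t\nabla w(X_s)h(X_s,Y_s)ds\Big|+C\|\tilde b-\bar b\|_\infty+|M_t|.
\]
Here $M$ is the compensated integral, over the jumps $z$ of $L^1$, of
\[
w(X_{s-}+z)-w(X_{s-})-w(\bar X_{s-}+z)+w(\bar X_{s-}).
\]
This integrand is at most $C|D_{s-}|(1\wedge|z|^\gamma)$. As $2\gamma>\alpha_1$, the predictable bracket of $M$ is at most $C\int_0^t|D_s|^2ds$. Let $m(t)=\|\sup_{s\le t}|D_s|\|_p$, which is finite by Lemma \ref{Lmom} and the linear growth of $\bar b$. Since $p<2$, the Burkholder--Davis--Gundy and Young inequalities give
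\[
\Big\|\sup_{s\le t}|M_s|\Big\|_p\le C\Big\|\Big(\int_0^t|D_s|^2ds\Big)^{1/2}\Big\|_p\le\frac14m(t)+C\int_0^tm(s)\,ds.
\]
Applying Proposition \ref{Pfl} to the entries of $\nabla w$, we arrive at
\[
m(t)\le C\big(\sigma_\ep+\rho_\ep+\|\tilde b-\bar b\|_\infty\big)+C\int_0^tm(s)\,ds.
\]
We conclude by Gronwall's inequality and by letting $\tilde b\to\bar b$.
\end{proof}

\subsection{The Proof of Theorem \ref{T2}}

Now $b$ is bounded and $\theta\in(0,1]$. Fix $q$ such that
\[
1<q<2\theta\wedge\alpha_1\quad\text{if }\theta>1/2,\qquad\quad 0\vee(2\theta+1-\alpha_1)<q<2\theta\quad\text{if }\theta\le1/2.
\]
In both cases $q\neq1$, $q<2\theta\wedge\alpha_1$, and
\begin{equation}\label{qq}
\ep\big(1+\ep^{(q-1)/\alpha_1}\big)\le C\rho_\ep.
\end{equation}
Splitting the integral at $t/2$ shows that, for $\eta,\eta'\in[0,1)$,
\begin{equation}\label{el}
\int_0^t(s/\ep)^{-\eta}e^{-cs/\ep}(t-s)^{-\eta'}ds\le C\ep\,t^{-\eta'}.
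\end{equation}

\begin{proposition}\label{Pw}
Let $t,t'\in(0,T]$, and let $\psi$ be regular with $\|\psi\|_\infty\le1$ and $[\psi]_\theta\le (t')^{-\theta/\alpha_1}$. Then
\[
|\EE\,\psi(X_t)h(X_t,Y_t)|\le Ce^{-ct/\ep}+C\rho_\ep\big(t^{-\theta/\alpha_1}+(t')^{-\theta/\alpha_1}+(tt')^{-q/(2\alpha_1)}\big).
\]
\end{proposition}

\begin{proof}
Let $\cP^n_t$ be the semigroup of the system with coefficients $b^n,f^n$. By It\^o's formula and \eqref{grad},
\[
|\EE F(X_t,Y_t)-\cP^n_tF(x,y)|\le C\big(\|b-b^n\|_\infty+\|f-f^n\|_\infty\big)\|F\|_\infty.
\]
By Remark \ref{Rapp}, we may therefore assume that $b,f$ are regular. We take $a=b$ in Subsection 3.2. Formula \eqref{duh} extends to $F=\psi h$ by uniform approximation of $\bar b$. It gives
\begin{align*}
\EE\,\psi(X_t)h(X_t,Y_t)={}&p_t*(\psi H_{t/\ep})+\ep^{-1}\int_0^t\cP_{t-s}\cK_s(\psi\nabla_yH_{s/\ep})\,ds\\
&+\int_0^t\cP_{t-s}\big(b\cdot\nabla p_s*(\psi H_{s/\ep})\big)ds,
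\end{align*}
with the right side evaluated at $(x,y)$. The first term is at most $Ce^{-ct/\ep}$ by \eqref{Hy}. By Lemmas \ref{LH} and \ref{Lcanc} and by \eqref{el}, the second is at most
\[
\frac{C\rho_\ep}{\ep}\int_0^tk(s/\ep)(1+s/\ep)\big((t')^{-\theta/\alpha_1}+(t-s)^{-\theta/\alpha_1}\big)ds\le C\rho_\ep\big((t')^{-\theta/\alpha_1}+t^{-\theta/\alpha_1}\big).
\]

For the third term fix $s$, and put $w_u=\nabla p_u*(\psi H_{s/\ep})$ for $0<u\le2T$. As $H$ is bounded, \eqref{Hy}, \eqref{Hx} and \eqref{ker} give
\begin{equation}\label{wu}
|w_u(x,y)|\le Cu^{-1/\alpha_1}\min\big\{(u/t')^{\theta/\alpha_1},\ e^{-cs/\ep}\jb{y}\big\}.
\end{equation}
By \eqref{H1} and \eqref{shift}, every bounded continuous $w$ satisfies
\[
\big\|\cP_{t-s}\big(b\cdot(w(\cdot-z,\cdot)-w)\big)\big\|_\infty\le C\|w\|_\infty|z|^\theta(t-s)^{-\theta/\alpha_1}.
\]
Now $w_u-w_{2u}=(p_{u/2}-p_{3u/2})*w_{u/2}$, and this kernel has integral zero. Using both bounds in \eqref{wu}, the second together with Lemma \ref{Lmom}(i), we get
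\begin{align*}
\big|\cP_{t-s}\big(b\cdot(w_u-w_{2u})\big)(x,y)\big|&\le Cu^{-1/\alpha_1}\min\Big\{\Big(\frac{u^2}{t'(t-s)}\Big)^{\theta/\alpha_1},\ e^{-cs/\ep}\Big\}\\
&\le Cu^{(q-1)/\alpha_1}\big(t'(t-s)\big)^{-q/(2\alpha_1)}e^{-cs/\ep},
\end{align*}
where the last step uses $q<2\theta$. Sum over $u=2^js<T$, $j\ge0$. The remaining $w_u$ has $u\ge T$ and is bounded by $Ce^{-cs/\ep}\jb{y}$. Hence
\[
\big|\cP_{t-s}(b\cdot w_s)(x,y)\big|\le C\big(1+s^{(q-1)/\alpha_1}\big)\big(t'(t-s)\big)^{-q/(2\alpha_1)}e^{-cs/\ep}.
\]
By \eqref{el} and \eqref{qq}, the third term is at most $C\rho_\ep(tt')^{-q/(2\alpha_1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By mollification we may assume that $\phi$ is regular, with $[\phi]_1\le1$. Let $\tilde b$ and $Q_t$ be as in Subsection 4.1, and put $u_t=Q_t\phi$. Lemma \ref{Lgrad}(ii), with $\eta=1$ and $\gamma=\theta$, gives $\|\nabla u_t\|_\infty\le C$ and $[\nabla u_t]_\theta\le Ct^{-\theta/\alpha_1}$. It\^o's formula for $u_{t-s}(X_s)$ and for $u_{t-s}(\bar X_s)$ yields
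\[
|\EE\phi(X_t)-\EE\phi(\bar X_t)|\le\int_0^t\big|\EE\,\nabla u_{t-s}(X_s)\cdot h(X_s,Y_s)\big|ds+C\|\tilde b-\bar b\|_\infty.
\]
By Proposition \ref{Pw}, the integral is at most
\[
C\ep+C\rho_\ep\int_0^t\Big(s^{-\theta/\alpha_1}+(t-s)^{-\theta/\alpha_1}+\big(s(t-s)\big)^{-q/(2\alpha_1)}\Big)ds.
\]
Since $\theta,q<\alpha_1$, this is at most $C\rho_\ep$, uniformly in $t\le T$. Letting $\tilde b\to\bar b$ finishes the proof.
\end{proof}

\section{Appendix}

Let $L$ be an isotropic $\alpha$-stable process in $\RR^d$, $\alpha\in(1,2)$, with density $p_t$. It is well known that $|\nabla^jp_t(z)|\le Ct(t^{1/\alpha}+|z|)^{-d-\alpha-j}$, see e.g. \cite{CZ}. Hence, for $j\in\{0,1,2\}$, $\eta\in[0,1]$ and $t\le2T$,
\begin{equation}\label{ker}
\int|\nabla^jp_t(z)|\,\omega_\eta(|z|)\,dz\le Ct^{(\eta-j)/\alpha}.
\end{equation}
With L\'evy's maximal inequality, the same kernel bound gives
\begin{equation}\label{tail}
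\PP\Big(\sup_{s\le t}|L_s|>r\Big)\le Ctr^{-\alpha}.
\end{equation}
For $\alpha=\alpha_1$ and $s\le T$, it also gives
\begin{equation}\label{ker2}
\int p_s(z)\,\omega_\theta(|z|)(1\wedge|z|^\theta)\,dz\le C(1+s/\ep)\rho_\ep.
\end{equation}
Indeed, the left side is at most $Cs^{2\theta/\alpha_1}$, $Cs\log(e+1/s)$ or $Cs$ in the three cases defining $\rho_\ep$.

The next lemma is of a known type, compare \cite{CMP}. We include the proof because we need the dependence of the constants.

\begin{lemma}\label{Lgrad}
Let $a$ and $g$ be regular, let $Q_t$ be the semigroup of $dZ=a(Z)dt+dL$, and let $t\in(0,T]$.

\noindent(i) If $[a]\le K$, then $\|\nabla Q_tg\|_\infty\le Ct^{-1/\alpha}[g]$.

\noindent(ii) Let $a$ and $g$ have moduli of continuity $K\omega_\theta$ and $\omega_\eta$, with $\theta,\eta\in(0,1]$. Let $\gamma\in[\theta,1]$ and $\gamma<\alpha-1+\theta$. Then
\[
\|\nabla Q_tg\|_\infty\le Ct^{(\eta-1)/\alpha},\qquad[\nabla Q_tg]_\gamma\le Ct^{(\eta-1-\gamma)/\alpha}.
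\]
The constants depend only on $K,T,d$ and the exponents.
\end{lemma}

\begin{proof}
Fix $x_0$, and let $\dot\chi_s=a(\chi_s)$ with $\chi_0=x_0$. It\^o's formula for $Q_{t-s}g(\chi_s+w+L_s)$ gives
\begin{align*}
Q_tg(x_0+w)={}&\int p_t(z-w)g(\chi_t+z)\,dz\\
&+\int_0^t\!\!\int p_s(z-w)\big(a(\chi_s+z)-a(\chi_s)\big)\cdot\nabla Q_{t-s}g(\chi_s+z)\,dz\,ds.
\end{align*}
Differentiate at $w=0$ and use \eqref{ker}. The bounded function $m(t)=\|\nabla Q_tg\|_\infty$ satisfies
\[
m(t)\le m_0(t)+C\int_0^ts^{-1/\alpha}m(t-s)\,ds,
\]
with $m_0(t)=Ct^{-1/\alpha}[g]$ in case (i) and $m_0(t)=Ct^{(\eta-1)/\alpha}$ in case (ii). The singular Gronwall lemma gives both gradient bounds.

For the H\"older bound it suffices to consider $|w|\le1$. We have
\[
\int|\nabla p_s(z-w)-\nabla p_s(z)|\,\omega_\theta(|z|)\,dz\le C|w|^\gamma s^{(\theta-1-\gamma)/\alpha}.
\]
Indeed, by \eqref{ker} the left side is at most $C|w|s^{(\theta-2)/\alpha}$ if $|w|\le s^{1/\alpha}$, and at most $C|w|^\theta s^{-1/\alpha}$ otherwise. Also $[\nabla p_t*g]_\gamma\le Ct^{(\eta-1-\gamma)/\alpha}$, by interpolation between the cases $j=1,2$ of \eqref{ker}. Therefore
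\[
|\nabla Q_tg(x_0+w)-\nabla Q_tg(x_0)|\le C|w|^\gamma\Big(t^{(\eta-1-\gamma)/\alpha}+\int_0^ts^{(\theta-1-\gamma)/\alpha}(t-s)^{(\eta-1)/\alpha}ds\Big).
\]
The integral converges since $\gamma<\alpha-1+\theta$, and it is at most $Ct^{(\eta-1-\gamma)/\alpha}$.
\end{proof}

We end with the a priori bounds for \eqref{sys}. Let $t_j=j\ep$, $n=\lceil T/\ep\rceil$, and
\[
X^*=\sup_{t\le T+1}\jb{X^\ep_t},\qquad\xi_j=\sup_{t\in[t_j,t_{j+1}]}\jb{Y^\ep_t}^\kappa,\qquad U=\ep\sum_{j<n}\xi_j,\qquad V=\ep\Big(\sum_{j<n}\xi_j^2\Big)^{1/2}.
\]

\begin{lemma}\label{Lmom}
Assume (H), and let $1\le p<\alpha_1\wedge\alpha_2$.

\noindent(i) $\sup_{t\ge0}\|Y^\ep_t\|_p+\|X^*\|_p\le C$. The first bound also holds for \eqref{frozen}, uniformly in $x$.

\noindent(ii) $\|V\|_p\le C\sigma_\ep$, and $U\le C+\Xi$ for a random variable $\Xi\ge0$ with $\|\Xi\|_p\le C\sigma_\ep$.

\noindent(iii) $\ep\,\big\|\big(\sum_{t\le T}(|\Delta Y^\ep_t|\wedge|\Delta Y^\ep_t|^\kappa)^2\big)^{1/2}\big\|_p\le C\sigma_\ep$.
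\end{lemma}

\begin{proof}
On $[t_j,t_{j+1}]$ put $w_t=\ep^{-1/\alpha_2}(L^2_t-L^2_{t_j})$ and $\zeta_j=1+\sup|w_t|$. The $\zeta_j$ are independent and identically distributed, and $\PP(\zeta_j>r)\le Cr^{-\alpha_2}$ by \eqref{tail}. By \eqref{H2} and \eqref{H3}, $\tilde Y=Y^\ep-w$ satisfies
\[
\ep\frac d{dt}|\tilde Y_t|^2\le2K-2\beta|\tilde Y_t|^2+2|f(X^\ep_t,w_t)|\,|\tilde Y_t|\le C\zeta_j^2-\beta|\tilde Y_t|^2.
\]
So $|Y^\ep_t|\le e^{-\beta(t-t_j)/(2\ep)}|Y^\ep_{t_j}|+C\zeta_j$ on this interval. By induction,
\begin{equation}\label{dom}
\sup_{t\in[t_j,t_{j+1}]}\jb{Y^\ep_t}\le C\sum_{i\le j}e^{-\beta(j-i)/2}\zeta_i.
\end{equation}
This gives the bound for $Y^\ep$, and the same argument applies to \eqref{frozen}. The bound for $X^*$ follows from the linear growth of $b$, \eqref{tail} and Gronwall's inequality.

By \eqref{dom}, the subadditivity of $r^\kappa$ and Young's convolution inequality,
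\[
U\le CU_0,\quad V\le CV_0,\qquad\text{where}\quad U_0=\ep\sum_{j<n}\zeta_j^\kappa,\quad V_0=\ep\Big(\sum_{j<n}\zeta_j^{2\kappa}\Big)^{1/2}.
\]
Split the last sum at the level $N=\ep^{-1/\alpha_2}$. Since $p<2$, \eqref{sig} gives
\[
\|V_0\|_p\le\ep\big(n\,\EE\,\zeta_0^{2\kappa}1_{\{\zeta_0\le N\}}\big)^{1/2}+\ep\big(n\,\EE\,\zeta_0^{p\kappa}1_{\{\zeta_0>N\}}\big)^{1/p}\le C\sigma_\ep+C\ep N^\kappa\le C\sigma_\ep.
\]
Moreover $\EE U_0\le C$. By symmetrization and Khintchine's inequality, $\|U_0-\EE U_0\|_p\le C\|V_0\|_p$. This proves (ii), with $\Xi=C|U_0-\EE U_0|$.

The jumps of $Y^\ep$ form a Poisson measure with intensity $\ep^{-1}dt\,\nu_2(dz)$. The same splitting bounds the quantity in (iii) by
\[
C\ep\Big(\ep^{-1}\int_{|z|\le N}(|z|\wedge|z|^\kappa)^2\nu_2(dz)\Big)^{1/2}+C\ep\Big(\ep^{-1}\int_{|z|>N}|z|^{p\kappa}\nu_2(dz)\Big)^{1/p}\le C\sigma_\ep.\qedhere
\]
\end{proof}

\end{document}
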